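\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bI}{\mathrm{I}}
\newcommand{\bK}{\mathrm{K}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Av}[1]{\Bigl\langle\!\!\Bigl\langle #1\Bigr\rangle\!\!\Bigr\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}

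\title{\bf The Boundary Curvature Term in the Heat Kernel Asymptotics of
Non-Laplace Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
We extend the theorem of Avramidi and Branson on the heat trace of second-order
operators with non-scalar leading symbol to manifolds with boundary, under
Dirichlet, Robin, mixed and oblique boundary conditions. For natural operators
on any tensor-spinor bundle, the coefficient $A_1$ is computed explicitly,
including its mean curvature term, and its scalar curvature term is reduced to
a single matrix trace. For arbitrary self-adjoint strongly elliptic systems,
the boundary coefficients of all orders are given by an algebraic recursion.
As applications, we show that the constant term for a homogeneous system of
rank $d$ with constant coefficients on a plane domain, clamped or free, is
$d/6$ times the Euler characteristic, and we find the third heat coefficient of
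a clamped three-dimensional elastic body in elementary functions.
\end{quote}

\section{Introduction}

The short-time expansion of the heat kernel is a basic source of spectral
invariants in geometry and of counterterms in quantum field theory. Let $M$ be
a compact Riemannian manifold of dimension $m\ge2$ with smooth, possibly empty,
boundary $\Sigma$. Let $F$ be a self-adjoint second-order operator with positive
definite leading symbol on a vector bundle of rank $d$ over $M$, with strongly
elliptic boundary conditions. The heat trace then has a complete asymptotic
expansion in powers of $t^{1/2}$ \cite{greiner,seeley,grubb}, whose first terms
we write as
\begin{equation}\label{expansion}
\Tr_{L^2}\exp(-tF)=(4\pi t)^{-m/2}\left[A_0+t^{1/2}A_{1/2}-tA_1+O(t^{3/2})\right].
\end{equation}
If $\Sigma$ is empty, only integer powers occur in the square brackets. For
operators of Laplace type with Dirichlet, Robin or mixed conditions, these
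coefficients are classical \cite{kac,ms,bg}. The boundary part of $A_1$ is the
first term to detect the curvature of $\Sigma$. In the plane it counts the holes
of the domain.

Much less is known for operators of non-Laplace type (NLT), whose leading symbol
is a matrix. Avramidi and Branson \cite[Theorem 1]{ab1} computed $A_0$ and $A_1$
for natural NLT operators on tensor-spinor bundles over manifolds {\em without
boundary}. The theory on closed manifolds has since been carried to general
symbols \cite{avr04} and to higher orders \cite{im,bkw,sauro}.

With a boundary, the explicit general results stop at $A_{1/2}$. Avramidi
\cite{avr06} found this coefficient for NLT operators with Dirichlet conditions,
and Capoferri, Friedlander, Levitin and Vassiliev \cite{cflv} evaluated it for
the clamped and the free Lam\'e operator. The three-term formula for that
operator stated in \cite{liu} rests on the method of images, which by
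\cite{cflv} fails already at the second term. More is known for weighted form
Laplacians with boundary conditions that respect the Hodge decomposition
\cite{gbf,bgop}. For oblique conditions, even in the Laplace type case,
$A_{1/2}$ is known in general \cite{ae}, but $A_1$ has been computed only for
commuting boundary coefficients \cite{mo}; see the review \cite{avr23}.

Here we remove the hypothesis $\Sigma=\emptyset$ from the theorem of \cite{ab1}.
Its statement needs some notation. We use orthonormal frames in which $e_m$ is
the inward normal on $\Sigma$. Greek indices run from $1$ to $m$, the indices
$b,c$ run from $1$ to $m-1$, and both kinds are summed when repeated. The scalar
curvature is $R$, and $K$ is the trace of the second fundamental form, with
$K=m-1$ for the unit ball. Let $T_{\mu\nu}$ be the action on the fiber $V$ of the
infinitesimal rotation $e_\mu\mapsto e_\nu$, $e_\nu\mapsto-e_\mu$, and put
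\[
T_b=T_{bm},\qquad J=\ii T_1,\qquad C=-T_bT_b .
\]
The leading symbol is $A(\xi)=a^{\mu\nu}\xi_\mu\xi_\nu$. Without an argument,
$A$ means $a^{mm}$. In the natural case we write $A=\sum_i\mu_i\Pi_i$, with
distinct eigenvalues $\mu_i>0$ of multiplicities $d_i$. For $\zeta\in\RR^{m-1}$
and $z>0$ define $\kappa_i=(|\zeta|^2+z/\mu_i)^{1/2}$,
$\sinh\phi_i=|\zeta|(\mu_i/z)^{1/2}$, and
\begin{equation}\label{N}
N(\zeta,z)=U\Bigl(\sum_i\kappa_i\Pi_i\Bigr)U^{-1},\qquad
U=\sum_i\exp\Bigl(\ii\phi_i\frac{\zeta_b}{|\zeta|}T_b\Bigr)\Pi_i .
\end{equation}
We show in Section \ref{symbol} that $U$ is invertible and that $N$ extends
smoothly to $z=0$, $\zeta\ne0$. Finally, say that $f(\zeta,z)$ has {\em degree}
$-p$ if it is smooth for $z\ge0$, $(\zeta,z)\ne0$, and
$f(\varepsilon\zeta,\varepsilon^2z)=\varepsilon^{-p}f(\zeta,z)$ for
$\varepsilon>0$. For such $f$ put
\begin{equation}\label{bracket}
\av{f}=\frac{(4\pi)^{m/2}}{\Gamma\bigl(k+\frac{p+1-m}2\bigr)}
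\int_{\RR^{m-1}}\frac{d\zeta}{(2\pi)^{m-1}}\,(-\partial_z)^kf\Big|_{z=1},
\qquad 2k+p>m-1 .
\end{equation}
By homogeneity this does not depend on the integer $k\ge0$.

\begin{theorem}\label{main}
Let $F=-a^{\mu\nu}\nabla_\mu\nabla_\nu+q$ act on a tensor-spinor bundle over $M$,
with a natural, positive definite leading symbol and any Hermitian potential $q$.
Impose the boundary conditions
\begin{equation}\label{natbc}
(1-P)u|_\Sigma=0,\qquad
Pa^{m\nu}\nabla_\nu u|_\Sigma=(-\ii\theta^b\hat\nabla_b+\psi)u|_\Sigma ,
\end{equation}
where $\hat\nabla$ is the intrinsic connection of $\Sigma$, the orthogonal
projection $P$ and the Hermitian matrices $\theta^b=P\theta^bP$ are natural
(see Section \ref{natural}), and $\psi=P\psi P$ is any Hermitian endomorphism
field. Assume strong ellipticity: the matrix
\[
\Omega_0=P(AN-\ii a^{bm}\zeta_b)P+\theta^b\zeta_b
\]
is positive definite on the range of $P$ for $z=0$, $\zeta\neq0$. Take its
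determinant and inverse on that range, and extend the inverse by zero. Then
\eqref{expansion} holds with
\begin{align*}
A_0&=\vol(M)\tr A^{-m/2},\\
A_{1/2}&=\vol(\Sigma)\,\Av{\partial_z\log\det\Omega_0
-\tfrac12\partial_z\log\det\bigl[N(\zeta,z)+N(-\zeta,z)\bigr]},\\
A_1&=\int_M\bigl\{\tr(a_0q)+\beta R\bigr\}
+\int_\Sigma\bigl\{\tr\bigl(\av{\Omega_0^{-1}}\psi\bigr)+\gamma K\bigr\}.
\end{align*}
Here $a_0=\pi^{-m/2}\int_{\RR^m}e^{-A(\xi)}d\xi$, and
\begin{align}
\beta&=-\tr\Bigl[A^{1-m/2}\Bigl(\frac16+\frac1mT_{12}^2\Bigr)\Bigr]
+\frac1{m(m-1)}\tr\bigl(A^{-m/2}W\bigr),\label{beta}\\
\gamma&=-\tr\Bigl[A^{1-m/2}\Bigl(\frac13+T_{12}^2\Bigr)\Bigr]
+\Av{\tr H+\tr\bigl[\Omega_0^{-1}(AN_1-a^{1m}T_1)\bigr]},\label{gamma}
\end{align}
with
\begin{align*}
W&=a^{bm}T_b+a^{bc}T_bT_c-\tfrac18[C,[C,A]],\\
H&=\tfrac12\bigl(\zeta_1JN^{-2}-J^2N^{-1}\bigr),\\
N_1&=[H,N]-\zeta_1JN^{-1}+\tfrac12\bigl(\zeta_1^2N^{-2}-1\bigr).
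\end{align*}
\end{theorem}

The proof is completed in Section \ref{A1}. For Dirichlet conditions, $P=0$,
the ellipticity assumption is empty and the terms with $\Omega_0$ disappear. For
a Laplace type operator with $\theta^b=0$ we have $N=(|\zeta|^2+z)^{1/2}$, and the
rules of Section \ref{integrals} give $\beta=-d/6$, $\gamma=-d/3$ and
$\av{\Omega_0^{-1}}=2P$, as in \cite{bg}.

To our knowledge, the boundary part of $A_1$ in Theorem \ref{main} is new. We go
beyond the earlier work in three further respects.
\begin{itemize}
\item[i)] Naturality can be dropped as well. Theorem \ref{general} gives the
boundary part of $A_1$, and recursively the boundary coefficients of all orders,
for any formally self-adjoint second-order operator with positive definite
leading symbol. The symbol need not be parallel, and its eigenvalues may cross.
\item[ii)] In the plane the answer does not depend on the symbol. By Theorem
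\ref{plane}, the constant term is $d\chi(M)/6$ for every clamped or free
homogeneous system with constant coefficients, isotropic or not. In dimension
three, $\gamma$ is a transcendental function of the eigenvalues already for the
Lam\'e operator (Corollary \ref{lame}).
\item[iii)] For $\Sigma=\emptyset$, formula \eqref{beta} replaces the double sums
of Gaussian averages in \cite{ab1} by a trace at one covector, with no
denominators $\mu_i-\mu_k$. We derive it independently. (In the arXiv text of
\cite{ab1}, the closed expression for the constant $\kappa_{ik}$ has a pole at
$\mu_i=\mu_k$, where its defining integral vanishes, so that expression needs
correction.)
\end{itemize}

Several of our tools are classical. They are Krein's resolvent formula, the
Dirichlet-to-Neumann operator with a parameter \cite{bfk,grubb}, its Riccati
equation \cite{lu,ps}, and the use of Debye expansions for heat coefficients
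\cite{sw,bek}. The harmonic analysis of natural operators on spheres was
developed in \cite{ab2}. The closed form of $\gamma$ comes from the observation
that every natural operator can be solved on a solid cylinder by Bessel functions
of matrix order.

\section{Non-Laplace Type Boundary Value Problems}

\subsection{General vector bundles}\label{setup}

Let $\cV$ be a Hermitian bundle of rank $d$ with a compatible connection. A
formally self-adjoint second-order operator has the form
\begin{equation}\label{F}
F=-\nabla_\mu a^{\mu\nu}\nabla_\nu+w^\mu\nabla_\mu+\nabla_\mu w^\mu+q,
\end{equation}
where $a^{\mu\nu}=a^{\nu\mu}$ and $q$ are Hermitian and $w^\mu$ is anti-Hermitian.
All data are smooth. We assume that $A(\xi)>0$ for $\xi\ne0$. With the conormal
derivative $\cN=a^{m\nu}\nabla_\nu-w^m$, Green's formula reads
\begin{equation}\label{green}
(Fu,v)-(u,Fv)=(\cN u,v)_\Sigma-(u,\cN v)_\Sigma .
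\end{equation}
Let $P$ be a field of orthogonal projections in $\cV|_\Sigma$. Let $\Theta$ be a
formally self-adjoint differential operator of order at most one on $P\cV|_\Sigma$,
with first-order symbol $\theta(\zeta)$. Then $F$ is symmetric under the conditions
\begin{equation}\label{bc}
(1-P)u|_\Sigma=0,\qquad P\cN u|_\Sigma=\Theta u|_\Sigma .
\end{equation}
They include the Dirichlet, Robin, mixed and oblique conditions, and the free
boundary condition of elasticity.

Extend $\cV$ and $F$ to a closed manifold $\tilde M\supset M$, keeping the leading
symbol positive. Near $\Sigma$ use coordinates $(y,r)$, where $y\in\Sigma$ and $r$
is the signed distance, positive in $M$. Identify the fibers along the normal
geodesics by parallel transport, and absorb the square root of the Riemannian
density into the sections. The Hermitian form of $F$ in the collar becomes
\[
\int dr\,\bigl[(A\partial_ru+Xu,\partial_rv)+(\partial_ru,Xv)+(Yu,v)\bigr],
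\]
so that
\begin{equation}\label{collar}
\cN=A\partial_r+X,\qquad F=-\partial_r\cN+X^*\partial_r+Y .
\end{equation}
Here $X$ and $Y=Y^*$ are differential operators on $\Sigma$ of orders one and
two, depending on $r$.

We use local unitary frames in which $P$ is constant, and Weyl symbols in
$(y,\zeta)$. These compose by
\[
f\#g=fg+\tfrac1{2\ii}\{f,g\}+\cdots,\qquad
\{f,g\}=\partial_\zeta f\cdot\partial_yg-\partial_yf\cdot\partial_\zeta g .
\]
The symbols of $X$, $Y$ and $\Theta$ are written, in decreasing degrees, as
$X_0+X_1$, $Y_0+Y_1+Y_2$ and $\theta+\Theta_1$. Thus $X_0=\ii a^{bm}\zeta_b$. We
put $Y_j=0$ for $j>2$.

\subsection{Tensor-spinor bundles}\label{natural}

Now let $\cV$ be associated with a unitary representation $V$, possibly
reducible, of $\mathrm O(m)$, $\mathrm{SO}(m)$, $\mathrm{Pin}(m)$ or $\Spin(m)$,
with the Levi-Civita connection. Our formulas are local, so we may use
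$\Spin(m)$. The leading symbol is {\em natural} if $a^{\mu\nu}$ comes from an
invariant tensor. This covers the class studied in \cite{ab1}. Invariance gives
\begin{equation}\label{equiv}
[T_b,A]=-2a^{bm},\qquad [T_b,a^{bm}]=(m-1)A-a^{bb}.
\end{equation}
Likewise $P$ and $\theta^b$ are {\em natural} if they come from tensors invariant
under the stabilizer $\Spin(m-1)$ of $e_m$. On $\Sigma$ we have
\begin{equation}\label{gauss}
\nabla_b=\hat\nabla_b+K_{bc}T_c ,
\end{equation}
where $K_{bc}$ is the second fundamental form.

All natural data commute with the central element $-1\in\Spin(m)$. When computing
$\beta$ and $\gamma$ we may therefore assume that the eigenvalues of $J$ lie
either all in $\mathbb Z$ or all in $\frac12+\mathbb Z$.

\section{Leading Symbol of an NLT Boundary Value Problem}\label{symbol}

Freeze the coefficients of the general operator \eqref{F} at a point of the
collar, and consider
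\begin{equation}\label{ode}
[A(\zeta,-\ii\partial_r)+z]u(r)=0,\qquad z\ge0,\quad(\zeta,z)\ne0 .
\end{equation}
The {\em energy} of a function $u(r)$ is the integral of
$(a^{\mu\nu}D_\nu u,D_\mu u)+z|u|^2$, where $D=(\ii\zeta,\partial_r)$. On the
whole line it is positive definite, by Plancherel's theorem.

\begin{lemma}\label{halfline}
The solutions of \eqref{ode} that decay as $r\to\pm\infty$ are $e^{-rN_\pm}v$,
$v\in V$, for unique matrices $N_\pm$. These have degree one and are real
analytic in $(a,\zeta,z)$. The matrices
\[
\lambda_0^\pm=AN_\pm-\ii a^{bm}\zeta_b
\]
are Hermitian, $\lambda_0^+$ increases with $z$, and
\begin{equation}\label{parity}
\lambda_0^-(\zeta,z)=-\lambda_0^+(-\zeta,z),\qquad
\Delta_0:=\lambda_0^+-\lambda_0^->0 .
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\det[A(\zeta,\omega)+z]$ has no real roots $\omega$. So the two
spaces of decaying solutions have total dimension $2d$ and vary analytically. A
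decaying solution on a half-line with $u(0)=0$, extended by zero, has zero energy
and hence vanishes. Thus $u\mapsto u(0)$ is an isomorphism on each of the two
spaces, and this defines $N_\pm$.

Integration by parts shows that $\pm(\lambda_0^\pm v,v)$ is the energy of
$e^{-rN_\pm}v$ on $\pm r>0$. It also shows that this is the least energy of a
function on that half-line with $u(0)=v$. This gives Hermiticity, monotonicity
and $\Delta_0>0$. The substitution $(r,\zeta)\to(-r,-\zeta)$ gives the remaining
identity.
\end{proof}

We write $N=N_+$. Note that the eigenvalues of $\pm N_\pm$ have positive real
part, and that
\begin{equation}\label{quadratic}
AN_\pm^2-2\ii a^{bm}\zeta_bN_\pm=A(\zeta,0)+z .
\end{equation}

Call \eqref{bc} {\em strongly elliptic} if $\Omega_0=P\lambda_0^+P+\theta(\zeta)$
is positive on the range of $P$ for $z=0$, $\zeta\ne0$. We always assume this.
Then $\Omega_0>0$ for all $z\ge0$, $(\zeta,z)\ne0$, by monotonicity and because
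$\lambda_0^+(0,z)=(zA)^{1/2}$. Moreover, the half-line energy at $z=0$ plus
$(\theta(\zeta)u(0),u(0))$ is positive for every nonzero decaying $u$ with
$u(0)=Pu(0)$. Hence, for complex $z$, the frozen boundary value problem has no
decaying solution unless $z<0$. This is the ellipticity with parameter required
in \cite{greiner,seeley,grubb}. So the realization of $F$ is self-adjoint and
bounded below, and the complete expansion \eqref{expansion} exists.

In the natural case we shall also split $\zeta=(n,\eta)$, with $n=\zeta_1$ and
$\eta\in\RR^{m-2}$. For $z>0$ let $\alpha_i=(|\eta|^2+z/\mu_i)^{1/2}$ and
$\sinh\varphi_i=n/\alpha_i$.

\begin{lemma}\label{boost}
For a natural symbol and $z>0$, the matrix $N$ is given by \eqref{N}. If $E_i$ are
its spectral projections at $\zeta=(0,\eta)$, then
$\tilde U=\sum_ie^{\varphi_iJ}E_i$ is invertible, and
\begin{equation}\label{N2}
N=\tilde U\Bigl(\sum_i\kappa_iE_i\Bigr)\tilde U^{-1},\qquad
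(\partial_nN)N=n+[J,N].
\end{equation}
\end{lemma}

\begin{proof}
Let $V_i(\zeta)=\ker[A(\zeta,\ii\kappa_i)+z]$. For $v\in V_i(\zeta)$ the function
$e^{-\kappa_ir}v$ solves \eqref{ode}, so $Nv=\kappa_iv$. Clearly $V_i(0)=\Pi_iV$.
The equivariance of $A(\xi)$ extends analytically to complex rotations. The
rotation through the angle $\ii\phi_i$ in the plane of $\zeta$ and $e_m$ takes
$(0,\ii\sqrt{z/\mu_i})$ to $(\zeta,\ii\kappa_i)$. Hence $U$ maps $\Pi_iV$
isomorphically onto $V_i(\zeta)$. As the $\kappa_i$ are distinct, these spaces are
independent and span $V$. This proves \eqref{N}.

In the same way, $e^{\varphi_iJ}$ maps $V_i(0,\eta)$ onto $V_i(n,\eta)$, which
gives the first formula in \eqref{N2}. The second follows from it, since
$\partial_n\tilde U=JN^{-1}\tilde U$ and $\partial_n\kappa_i=n/\kappa_i$.
\end{proof}

\section{Vector Fields}\label{vector}

The simplest example is the Lam\'e symbol
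$A(\xi)=\mu_1|\xi|^2+(\mu_2-\mu_1)\,\xi\otimes\xi$ on $V=\mathbb C^m$. In
elasticity, $\sqrt{\mu_1}$ and $\sqrt{\mu_2}$ are the speeds of transverse and
longitudinal waves, and $d_1=m-1$, $d_2=1$.

Take $\zeta=|\zeta|e_1$. On $e_2,\dots,e_{m-1}$ we have $N=\kappa_1$, $J=0$ and
$C=1$. In the basis $(e_1,\ii e_m)$ of the remaining plane, $N$ has the
eigenvectors $(\kappa_1,|\zeta|)$ and $(|\zeta|,\kappa_2)$, with eigenvalues
$\kappa_1$ and $\kappa_2$. Thus in this plane
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
C=\begin{pmatrix}1&0\\0&m-1\end{pmatrix},\qquad
N^{p}=\kappa_1^{p}+\frac{\kappa_2^{p}-\kappa_1^{p}}{\kappa_1\kappa_2-|\zeta|^2}
\begin{pmatrix}-|\zeta|^2&|\zeta|\kappa_1\\-|\zeta|\kappa_2&\kappa_1\kappa_2\end{pmatrix}.
\]
Since $(\kappa_1-\kappa_2)(\mu_1\kappa_1+\mu_2\kappa_2)
=(\mu_2-\mu_1)(\kappa_1\kappa_2-|\zeta|^2)$, we obtain
\begin{equation}\label{lametrace}
\tr\bigl(|\zeta|JN^{-2}-CN^{-1}\bigr)
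=f_L+\frac1{\kappa_1}-\frac1{\kappa_2}-\frac{2(m-1)}{\kappa_1},
\end{equation}
where
\begin{equation}\label{fL}
f_L=\frac{\mu_2-\mu_1}{\mu_1\kappa_1+\mu_2\kappa_2}
\Bigl[\frac{|\zeta|^2}{\kappa_2^2}-\frac{|\zeta|^2}{\kappa_1^2}-(m-2)\Bigr].
\end{equation}
We return to this example in Section \ref{elastic}.

\section{The resolvent and the heat trace}\label{resolvent}

In this section $F$, $P$ and $\Theta$ are as general as in Section \ref{setup}.
Starting from $\lambda_0^\pm$, define symbols $\lambda_j^\pm$ of degree $1-j$ by
\begin{align}
\lambda_j^\pm&=\int_0^{\pm\infty}e^{-\tau N_\pm^*}\,Q_j^\pm\,e^{-\tau N_\pm}\,d\tau,
\qquad j\ge1,\label{rec}\\
Q_j^\pm&=\partial_r\lambda_{j-1}^\pm+Y_j
-\bigl[(\lambda_{<j}^\pm+X^*)\#A^{-1}\#(\lambda_{<j}^\pm+X)\bigr]_{2-j}.\notag
\end{align}
Here $\lambda_{<j}=\lambda_0+\dots+\lambda_{j-1}$, and $[\,\cdot\,]_p$ is the part
of degree $p$. The recursion is algebraic: \eqref{rec} is the unique solution of
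the linear equation $N_\pm^*\lambda_j^\pm+\lambda_j^\pm N_\pm=Q_j^\pm$. At $r=0$,
form the series $\lambda^\pm=\sum_j\lambda_j^\pm$,
$\Delta=\lambda^+-\lambda^-$ and $\Omega=P\lambda^+P+\theta+\Theta_1$. Define
$\rho_j$, of degree $-2-j$, by
\begin{equation}\label{rho}
\sum_{j\ge0}\rho_j=\bigl(\Omega^{\#(-1)}-\Delta^{\#(-1)}\bigr)\#\,\partial_z\lambda^+ .
\end{equation}

\begin{theorem}\label{general}
For the operator \eqref{F} with strongly elliptic conditions \eqref{bc},
\[
\Tr_{L^2}\exp(-tF)\sim(4\pi t)^{-m/2}\Bigl[\sum_{k\ge0}\frac{(-t)^k}{k!}\int_M\tr a_k
+\sum_{j\ge0}t^{(j+1)/2}B_j\Bigr],\qquad
B_j=\int_\Sigma\av{\tr\rho_j}\,dy ,
\]
where $a_k$ are the local heat coefficients of $F$ on $\tilde M$. In particular,
$A_{1/2}=B_0$ and $A_1=\int_M\tr a_1-B_1$. With $Z_0=\Omega_0^{-1}-\Delta_0^{-1}$,
\begin{equation}\label{rho1}
\rho_0=Z_0\,\partial_z\lambda_0^+,\qquad
\rho_1=Z_0\,\partial_z\lambda_1^+
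+\bigl[\iota(\Omega)-\iota(\Delta)\bigr]\partial_z\lambda_0^+
+\tfrac1{2\ii}\{Z_0,\partial_z\lambda_0^+\}.
\end{equation}
Here $\iota(f)=-\bigl(f_0^{-1}f_1+\frac1{2\ii}\{f_0^{-1},f_0\}\bigr)f_0^{-1}$ for a
series $f=f_0+f_1+\cdots$, and $\lambda_1^\pm$ is given by \eqref{rec} with
\begin{equation}\label{Q1}
Q_1^\pm=\partial_r\lambda_0^\pm+Y_1-X_1^*N_\pm-N_\pm^*X_1
-\tfrac1{2\ii}\bigl(\{N_\pm^*A,A^{-1}\}AN_\pm+\{N_\pm^*,AN_\pm\}\bigr).
\end{equation}
\end{theorem}

We use the standard calculus of pseudodifferential operators with a parameter
\cite{seeley,grubb}. An operator on $\Sigma$ belongs to $\Psi^p$ if, for large $z$,
its symbol satisfies
\[
|\partial_y^\alpha\partial_\zeta^{\alpha'}\partial_z^kf|
\le{\rm const}\,(|\zeta|+\sqrt z)^{p-|\alpha'|-2k}
\]
and has an expansion in terms of degrees $p,p-1,\dots$. These operators compose
by $\#$. If the leading term is invertible, the operator is invertible for large
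$z$, with inverse in $\Psi^{-p}$. If $p<1-m$, it is of trace class, and the
diagonal of its kernel is expanded by integrating the symbol term by term against
$(2\pi)^{1-m}d\zeta$.

For large $z$, G\aa rding's inequality makes the Dirichlet problem for $F+z$
uniquely solvable on each side of the slice $\Sigma_r\subset\tilde M$. Let
$\Lambda_\pm(r)$ send the Dirichlet value of a solution to $-\cN u|_{\Sigma_r}$,
the sign $+$ referring to the side of larger $r$. These operators are symmetric
by \eqref{green}. Let $\tilde G=(F+z)^{-1}$ on $\tilde M$, and let
$S(r)f=\tilde G(f\delta_{\Sigma_r})|_{\Sigma_r}$ be the single layer operator.

\begin{lemma}\label{dtn}
The operators $\Lambda_\pm(r)$ belong to $\Psi^1$, smoothly in $r$, and have the
symbols $\lambda^\pm$. Moreover $S=(\Lambda_+-\Lambda_-)^{-1}$, and
\begin{equation}\label{riccati}
(\Lambda_\pm+X^*)A^{-1}(\Lambda_\pm+X)=Y+z+\partial_r\Lambda_\pm .
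\end{equation}
\end{lemma}

\begin{proof}
The potential $u=\tilde G(f\delta_{\Sigma_r})$ is continuous, and by
\eqref{collar} $\cN u$ jumps by $-f$ across $\Sigma_r$. Thus
$(\Lambda_+-\Lambda_-)S=1$.

We now apply the Calder\'on--Seeley construction with a parameter
\cite{seeley,grubb}. The terms of the symbol of $\tilde G$ are rational in
$(\xi,z)$, with powers of $\det[A(\xi)+z]$ as denominators, and the remainder has
arbitrarily low order. Integrate over the normal covariable by residues. This
shows that $S\in\Psi^{-1}$ and that $f\mapsto\cN u|_{r\pm0}$ belongs to $\Psi^0$,
smoothly in $r$. The leading symbols are the corresponding maps for \eqref{ode},
namely $\Delta_0^{-1}$ and $-\lambda_0^\pm\Delta_0^{-1}$. So $S$ is invertible,
and $\Lambda_\pm\in\Psi^1$ has the leading symbol $\lambda_0^\pm$.

A solution on one side of $\Sigma_r$ satisfies $\cN u=-\Lambda_\pm u$, that is,
$\partial_ru=-A^{-1}(\Lambda_\pm+X)u$, on all nearby slices on that side. Insert
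this in \eqref{collar}. As the Dirichlet value is arbitrary, we get
\eqref{riccati}. Since $\lambda_0^\pm+X_0=AN_\pm$ and
$\lambda_0^\pm+X_0^*=N_\pm^*A$, the part of \eqref{riccati} of degree $2-j$ is
the linear equation solved by \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $G$ and $G_D$ be the inverses of $F+z$ on $M$ for the conditions \eqref{bc}
and for Dirichlet conditions. Let $\cE f$ be the solution of $(F+z)u=0$ in $M$
with boundary value $f$. By \eqref{green}, $\cE^*=\cN G_D$, so $\cE$ is bounded
from $L^2(\Sigma)$ to $L^2(M)$. Differentiation in $z$ gives
\[
\partial_z\cE=-G_D\cE,\qquad \partial_z\Lambda_+=\cE^*\cE .
\]

Let $\tilde G_M$ be the compression of $\tilde G$ to $L^2(M)$. On $M$ we have
$\tilde G(f\delta_\Sigma)=\cE Sf$. Taking adjoints, we see that the boundary value
of $\tilde G_Mv$ is $S\cE^*v$. Hence $G_D=\tilde G_M-\cE S\cE^*$. Next,
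$G_Dv+\cE f$ satisfies \eqref{bc} exactly when $f=Pf$ and
$(P\Lambda_+P+\Theta)f=P\cE^*v$. We arrive at Krein's formula
\[
G-\tilde G_M=\cE Z\cE^*,\qquad Z=(P\Lambda_+P+\Theta)^{-1}P-S\in\Psi^{-1}.
\]

Apply $(-\partial_z)^k$ with $k>3m$. In each term of the Leibniz expansion, one of
the three factors is differentiated more than $m$ times and so is of trace class.
The other two are bounded. We may therefore permute cyclically:
\[
\Tr(-\partial_z)^k(G-\tilde G_M)=\Tr(-\partial_z)^k(Z\,\partial_z\Lambda_+).
\]
By Lemma \ref{dtn}, $Z\,\partial_z\Lambda_+$ has the symbol \eqref{rho}. So the
densities $\av{\tr\rho_j}\,dy$ are globally defined, and by \eqref{bracket} the
right side has the expansion
\[
(4\pi)^{-m/2}\sum_{j\ge0}\Gamma\Bigl(k+\frac{j+3-m}2\Bigr)B_j\,z^{-k-(j+3-m)/2},
\qquad z\to+\infty .
\]
The left side equals
\[
\int_0^\infty dt\;t^ke^{-tz}\Bigl[\Tr_{L^2}\exp(-tF)-\int_M\tr \tilde E(t|x,x)\Bigr],
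\]
where $\tilde E$ is the heat kernel on $\tilde M$. The expression in square
brackets is known to have an expansion in powers of $t^{1/2}$. Watson's lemma
identifies its coefficients with the $B_j$. Finally, \eqref{rho1} and \eqref{Q1}
are the first terms of the Weyl products in \eqref{rho} and \eqref{rec}.
\end{proof}

\section{Homogeneous integrals}\label{integrals}

We collect the rules for evaluating \eqref{bracket}. If $f$ has degree $-p$, the
definition and the Leibniz rule give
\begin{equation}\label{rules}
\av{\partial_zf}=-\av f,\qquad \av{zf}=\frac{p-1-m}2\,\av f .
\end{equation}
Functions odd in $\zeta$ give zero. Write $\kappa_i^{-p}$, $p>0$, as
$\mu_i^{p/2}\Gamma(p/2)^{-1}\int_0^\infty t^{p/2-1}e^{-t(\mu_i|\zeta|^2+z)}dt$.
The $\zeta$-integral is then Gaussian, and
\begin{equation}\label{powers}
\av{\kappa_i^{-p}}=p\,\av{\zeta_1^2\kappa_i^{-p-2}}
=\frac{2\sqrt\pi}{\Gamma(p/2)}\,\mu_i^{(p+1-m)/2}.
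\end{equation}

Let $f$ have degree $-1$, so that $-2z\partial_zf=f+\zeta\cdot\partial_\zeta f$.
For $m=2$ and $k=1$ the integrand in \eqref{bracket} is a total derivative, and
\begin{equation}\label{two}
\av f=f(1,0)+f(-1,0).
\end{equation}
For $m=3$, suppose that $f$ is radial, and regard it at $z=1$ as a function of
$x=|\zeta|^2$. Then $f=f_\infty x^{-1/2}+O(x^{-3/2})$, and an integration by parts
gives
\begin{equation}\label{three}
\av f=-\int_0^\infty\bigl(f-f_\infty x^{-1/2}\bigr)\,dx .
\end{equation}

\section{The heat kernel coefficients $A_0$ and $A_{1/2}$}

The coefficient $A_0=\int_M\tr a_0$ does not involve the boundary and is given in
\cite{ab1}. By \eqref{rho1},
\[
\tr\rho_0=\partial_z\log\det\Omega_0-\tr\bigl(\Delta_0^{-1}\partial_z\lambda_0^+\bigr).
\]
By \eqref{parity}, $\Delta_0=A[N(\zeta,z)+N(-\zeta,z)]$ is twice the part of
$\lambda_0^+$ that is even in $\zeta$. The even part of the last trace is
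therefore $\frac12\partial_z\log\det\Delta_0$. This proves the formula for
$A_{1/2}$ in Theorem \ref{main}. Its Dirichlet case is due to Avramidi
\cite{avr06}, and its Laplace type case to Avramidi and Esposito \cite{ae}.

\section{The heat kernel coefficient $A_1$}\label{A1}

We return to natural problems. By invariant theory,
$\tr a_1=\tr(a_0q)+\beta R$, with a constant $\beta$ that depends only on $V$ and
$a$ \cite[Section 9]{ab1}.

At a point of $\Sigma$, take normal coordinates on $\Sigma$ and an adapted frame
that is $\hat\nabla$-parallel along the radial geodesics. The first
$y$-derivatives of the leading symbols vanish at this point, and so do the Poisson
brackets in \eqref{rho1} and \eqref{Q1}. The symbols $\partial_r\lambda_0^\pm$,
$X_1$ and $Y_1$ are universal linear functions of $K_{bc}$, and $\Theta_1=\psi$.
If $\rho_1^D$ denotes $\rho_1$ for $P=0$, then
\begin{equation}\label{split}
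\tr\rho_1=\tr\rho_1^D+\partial_z\tr\bigl[\Omega_0^{-1}(\lambda_1^++\psi)\bigr].
\end{equation}
An $\mathrm{SO}(m-1)$-invariant linear function of $K_{bc}$ is a multiple of $K$.
Hence
\begin{equation}\label{form}
-\av{\tr\rho_1}=\gamma K+\tr\bigl(\av{\Omega_0^{-1}}\psi\bigr),
\end{equation}
with a constant $\gamma$ that depends only on $V$, $a$, $P$ and $\theta$. We
compute $\beta$ on a sphere and $\gamma$ on a solid cylinder, taking $q=0$ and
$\psi=0$.

\head{$R$ contribution.}
On the unit sphere $S^m=\Spin(m+1)/\Spin(m)$, the space of sections is the sum of
the spaces $\cH\otimes\Hom_{\Spin(m)}(\cH,V)$ over the irreducible
$\Spin(m+1)$-modules $\cH$. Give the extra coordinate the index $0$, and put
$L_\mu=T_{0\mu}$. Covariant derivatives are right derivatives along the $L_\mu$.
So $F$ acts on a homomorphism $h$ by $h\mapsto-a^{\mu\nu}hL_\mu L_\nu$. We have
\[
[L_m,L_b]=-T_b,\qquad[L_m,T_b]=L_b,\qquad[T_c,L_b]=\delta_{bc}L_m .
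\]

Write the highest weight of $\cH$ as $(l,\tau)$. The largest eigenvalue of
$\ii L_m$ is $l$, and its eigenspace $\cH_0$ is the irreducible
$\Spin(m-1)$-module $\tau$. The operators $L_b-\ii T_b$ raise the eigenvalue, so
they vanish on $\cH_0$. Together with $L_m$ and $\mathfrak{so}(m)$ they span the
complexified Lie algebra. By the Poincar\'e--Birkhoff--Witt theorem, $\cH_0$
generates $\cH$ under $\mathfrak{so}(m)$. Thus the restriction map
\[
\Hom_{\Spin(m)}(\cH,V)\to\Hom_{\Spin(m-1)}(\cH_0,V)
\]
is injective. By the interlacing branching rule (see \cite[Section 3.3]{ab2}), the
two spaces have equal dimension for $l=l_0,l_0+1,\dots$, where $l_0$ is the
largest modulus of an eigenvalue of $J$. Only finitely many modes have $l<l_0$.

On $\cH_0$ the commutation relations give
\begin{gather*}
hL_m^2=-l^2h,\qquad hL_bL_m=lT_bh,\qquad hL_mL_b=(l-1)T_bh,\\
hL_bL_c=-(T_cT_b+l\delta_{bc})h .
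\end{gather*}
Therefore $F$ multiplies $h|_{\cH_0}$ on the left by
\begin{align*}
F_l&=l^2A-(2l-1)a^{bm}T_b+l\,a^{bb}+a^{bc}T_bT_c\\
&=l(l+m-1)A-\tfrac l2[C,A]+a^{bm}T_b+a^{bc}T_bT_c ,
\end{align*}
where we used \eqref{equiv}. Put $k=l+(m-1)/2$. The term linear in $k$ can be
conjugated away:
\begin{equation}\label{conj}
e^{C/(2k)}F_l\,e^{-C/(2k)}
=k^2A+W-\tfrac{(m-1)^2}4A+\tfrac{m-1}4[C,A]+O(k^{-1}).
\end{equation}
This is why no denominators $\mu_i-\mu_k$ appear in $\beta$.

The modes with $l\ge l_0$ contribute $\sum_l\tr_V(D_le^{-tF_l})$ to the heat trace.
Here $D_l$ acts on the $\tau$-isotypic part of $V$ as $\dim\cH/\dim\tau$, so it
commutes with $C$, $A$ and $F_l$. By Weyl's dimension formula, it is the polynomial
\[
D_l=\frac2{(m-1)!}\Bigl[k^{m-1}
-\Bigl(C'+\frac{(m-1)(m-2)(m-3)}{24}\Bigr)k^{m-3}+O(k^{m-5})\Bigr],
\]
where $C'=-\sum_{b<c}T_{bc}^2$.

Apply Duhamel's formula to \eqref{conj}. The term $[C,A]$ drops out of the trace
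at first order. The remainder $O(k^{-1})$ and the terms of higher order contribute
$O(t^{(3-m)/2})$. Replacing the sums over $k$ by integrals over $(0,\infty)$ costs
$O(1)$, by the Euler--Maclaurin formula, and so do the modes with $l<l_0$. For
$m\ge3$ these errors are $o(t^{1-m/2})$. Furthermore,
\[
\frac2{(m-1)!}\int_0^\infty k^{m-1}e^{-t\mu k^2}dk=\frac{\vol(S^m)}{(4\pi t\mu)^{m/2}},
\]
and replacing $k^{m-1}$ by $k^{m-3}$ multiplies this by $2t\mu/(m-2)$. Since
$R=m(m-1)$, we find
\[
m(m-1)\beta=\tr(A^{-m/2}W)-\frac{m(m-1)}6\tr A^{1-m/2}
+\frac2{m-2}\tr(A^{1-m/2}C').
\]
The $\binom{m-1}2$ summands of $C'$ contribute equally, and \eqref{beta} follows.

For $m=2$ the bounded terms must be kept. Now $D_l=2k$ and
\[
\sum_{l\ge l_0}2k\,e^{-t\mu k^2}=\frac1{t\mu}+\frac1{12}-l_0^2+o(1).
\]
Each eigenvalue $j$ of $J$ gives $\sum_{|j|\le l<l_0}(2l+1)=l_0^2-j^2$ further
modes. The constant term is thus $-2\beta=d/3-\tr J^2-\tr(A^{-1}W)$, which is
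again \eqref{beta}.

\head{$K$ contribution: solutions on the cylinder.}
Let $\tilde M=\RR^2\times\mathbb T^{m-2}$ be flat, with coordinates
$x_1=\varrho\sin\vartheta$, $x_m=-\varrho\cos\vartheta$ on $\RR^2$ and $x'$ on the
torus. Let $M=\{\varrho\le1\}$, so that $r=1-\varrho$ and $K=1$. Although
$\tilde M$ is not compact, $\tilde G$ is a Fourier multiplier, and Lemma \ref{dtn}
holds with the same proof.

The adapted frame is the Cartesian frame rotated through $\vartheta$. In it, a
section $e^{\ii(n-J)\vartheta+\ii\eta\cdot x'}v(\varrho)$ has the components
$e^{\ii n\vartheta+\ii\eta\cdot x'}v(\varrho)$. We call this the mode $(n,\eta)$;
the eigenvalues of $n-J$ must be integers. On each mode, $\Lambda_\pm$ and $S$ are
$d\times d$ matrices, whose asymptotic expansions at $\varrho=1$ are their symbols
at $\zeta=(n,\eta)$. It is enough to identify these along rays with $n\ne0$ and
$z>0$, since the symbols are continuous and the directions of the modes are dense.

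For $v\in V_i(0,\eta)$, the plane wave $e^{\ii\eta\cdot x'-\alpha_ix_m}v$ is
annihilated by $F+z$. In terms of modified Bessel functions,
\[
e^{\alpha_i\varrho\cos\vartheta}v=\sum_ne^{\ii(n-J)\vartheta}\,\bI_{n-J}(\alpha_i\varrho)\,v .
\]
As $F$ commutes with rotations, each term gives a solution. Hence
\[
\Phi(\varrho)=\sum_i\bI_{n-J}(\alpha_i\varrho)\,E_i
\]
is a matrix of smooth solutions in the mode $(n,\eta)$. Whenever it is invertible,
\eqref{gauss} gives
\begin{equation}\label{Lambda}
\Lambda_+=A(\partial_\varrho\Phi)\Phi^{-1}-\ii a^{bm}\zeta_b-\varrho^{-1}a^{1m}T_1,
\qquad\zeta=(n/\varrho,\eta).
\end{equation}

We need Debye's expansions \cite[\S10.41]{dlmf}. With
$\kappa=(l^2+\alpha^2)^{1/2}$ and $\sinh\varphi=l/\alpha$, they give
\begin{align}
\bI_l(\alpha)&=\frac{e^{\kappa-l\varphi}}{\sqrt{2\pi\kappa}}
\Bigl[1+\frac1{8\kappa}-\frac{5l^2}{24\kappa^3}+O(\kappa^{-2})\Bigr],\label{debye}\\
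\bI_l(\alpha)\bK_l(\alpha)&=\frac1{2\kappa}
+\frac{\alpha^2(\alpha^2-4l^2)}{16\kappa^7}+O(\kappa^{-5}).\label{IK}
\end{align}
Both sides are even in the integer $l$. The expansions are uniform for $\alpha$ in
a complex sector, so they may be differentiated in $\alpha$.

Put $l=n-j$ and expand about $l=n$. The derivative of $\kappa-l\varphi$ in $l$ is
$-\varphi$, so the right side of \eqref{debye} acquires the factor
\[
e^{j\varphi}\Bigl[1+\frac{nj}{2\kappa^2}-\frac{j^2}{2\kappa}+O(\kappa^{-2})\Bigr].
\]
By \eqref{N2}, $\kappa_i\tilde UE_i=N\tilde UE_i$. Therefore
\begin{equation}\label{Phi}
\Phi(1)=\bigl[1+H+O(\kappa^{-2})\bigr]\,\tilde U\sum_i
\frac{e^{\kappa_i-n\varphi_i}}{\sqrt{2\pi\kappa_i}}
\Bigl[1+\frac1{8\kappa_i}-\frac{5n^2}{24\kappa_i^3}\Bigr]E_i .
\end{equation}
In particular, $\Phi(1)$ is invertible far out on each ray, and the term of degree
$-1$ in $\log\det\Phi(1)$ is
\begin{equation}\label{g}
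g=\tr H+\sum_id_i\Bigl(\frac1{8\kappa_i}-\frac{5n^2}{24\kappa_i^3}\Bigr).
\end{equation}

From \eqref{debye} we also have
\[
\frac{\alpha\bI'_{n-j}(\alpha)}{\bI_{n-j}(\alpha)}
=\kappa-\frac{nj}\kappa+\frac12\Bigl(\frac{n^2}{\kappa^2}-1\Bigr)+O(\kappa^{-1}),
\qquad\kappa^2=n^2+\alpha^2 .
\]
So $\partial_\varrho\Phi(1)$ is given by \eqref{Phi} with the first factor replaced
by
\[
(1+H)N-nJN^{-1}+\tfrac12(n^2N^{-2}-1)+O(\kappa^{-1}).
\]
Thus $(\partial_\varrho\Phi)\Phi^{-1}=N+N_1+O(\kappa^{-1})$ at $\varrho=1$, and
\eqref{Lambda} yields
\begin{equation}\label{lambda1}
\lambda_1^+=AN_1-a^{1m}T_1 .
\end{equation}

\head{$K$ contribution: the Dirichlet term.}
The symbol $\rho_1^D$ is the term of degree $-3$ in $-S\dot\Lambda_+$, where the
dot denotes $\partial_z$. On a fixed mode put
$\mathsf N_\pm=A^{-1}(\Lambda_\pm+X)$, so that
$(\mathsf N_+-\mathsf N_-)S=A^{-1}$. The Riccati equations \eqref{riccati} give
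\[
\partial_rS=-S\mathsf N_+^*-\mathsf N_-S,\qquad
\partial_r\dot\Lambda_+=\mathsf N_+^*\dot\Lambda_++\dot\Lambda_+\mathsf N_+-1 .
\]
Using $\partial_\varrho=-\partial_r$ and \eqref{Lambda}, we obtain
\begin{equation}\label{flow}
\partial_\varrho\tr(-S\dot\Lambda_+)=\tr(A^{-1}\dot\Lambda_+)-\tr S
=\partial_\varrho\partial_z\log\det\Phi-\tr S .
\end{equation}

To compute $\tr S$, let $\pi_j$ be the spectral projections of $J$. Let
$\Pi_i(\xi)$ be those of $A(\xi)$; they are polynomials in
$A(\xi)/(\xi\cdot\xi)$. The function $\tr\bigl(\pi_j[A(\xi_1,\eta,\xi_m)+z]^{-1}\bigr)$
is invariant under rotations of $(\xi_1,\xi_m)$. As a function of
$\xi_1^2+\xi_m^2$ it is rational, vanishes at infinity, and has at most simple
poles at the points $-\alpha_i^2$. Hence it equals
\[
\sum_i\frac{p_{ij}}{\mu_i(\xi_1^2+\xi_m^2+\alpha_i^2)},\qquad
p_{ij}=\tr\bigl[\pi_j\Pi_i(0,\eta,\ii\alpha_i)\bigr].
\]
On the unit circle, the single layer operator of the scalar multiplier
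$(\xi_1^2+\xi_m^2+\alpha^2)^{-1}$ has the eigenvalue
$\bI_l(\alpha)\bK_l(\alpha)$ on $e^{\ii l\vartheta}$. So at $\varrho=1$
\[
\tr S=\sum_{i,j}\mu_i^{-1}p_{ij}\,\bI_{n-j}(\alpha_i)\bK_{n-j}(\alpha_i).
\]
We have $\sum_jp_{ij}=d_i$. By \eqref{IK}, the term of degree $-3$ in $\tr S$ is
$\partial_n(n\sigma)$, where
\[
\sigma=\sum_i\frac1{\mu_i}\Bigl(\frac{d_i\alpha_i^2}{16\kappa_i^5}-\frac{p_i}{4\kappa_i^3}\Bigr),
\qquad p_i=\tr\bigl[J^2\Pi_i(0,\eta,\ii\alpha_i)\bigr].
\]

By dilation, the terms $\rho_1^D$ and $g$ at radius $\varrho$ are
$\varrho^{-1}\rho_1^D(n/\varrho,\eta,z)$ and $\varrho^{-1}g(n/\varrho,\eta,z)$. The
part of degree $-3$ of \eqref{flow} at $\varrho=1$ is therefore
\[
\partial_n\bigl[n(\tr\rho_1^D-\partial_zg-\sigma)\bigr]=0 .
\]
For $z>0$ the function in parentheses is smooth across $n=0$, so it vanishes. With
\eqref{g}, this gives
\begin{equation}\label{rhoD}
\tr\rho_1^D=\partial_z\tr H+\sum_i\frac{d_in^2}{4\mu_i\kappa_i^5}
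-\sum_i\frac{p_i}{4\mu_i\kappa_i^3}.
\end{equation}

By \eqref{powers}, the bracket of the first sum is $\frac13\tr A^{1-m/2}$. We claim
that
\begin{equation}\label{pterm}
\Av{\sum_i\frac{p_i}{4\mu_i\kappa_i^3}}=-\tr\bigl(A^{1-m/2}T_{12}^2\bigr).
\end{equation}
Put $u_i=-\tr(T_{1m}^2\Pi_i)$ and $v_i=-\tr(T_{12}^2\Pi_i)$. For $m=2$ we have
$p_i=u_i=v_i$, and \eqref{pterm} follows from \eqref{powers}.

Let $m\ge3$. For a real unit covector $\xi=(0,\eta,\omega)$, split $e_m$ into its
components along and orthogonal to $\xi$. Equivariance then gives
$\tr[J^2\Pi_i(\xi)]=\omega^2u_i+|\eta|^2v_i$. There is no mixed term, because the
rotation through $\pi$ in the $(1,2)$-plane fixes $\Pi_i$ and $T_{12}$ and reverses
$T_{1m}$. By homogeneity and analytic continuation to $\xi\cdot\xi=-z/\mu_i$,
\[
p_i=u_i+(u_i-v_i)\mu_i|\eta|^2/z .
\]
Since $\sum_i(u_i-v_i)=0$, the function
$f=\sum_i(u_i-v_i)|\eta|^2/(4z\kappa_i^3)$ is smooth up to $z=0$ and has degree
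$-3$. By \eqref{rules} and \eqref{powers},
\[
\Bigl(1-\frac m2\Bigr)\av f=\av{zf}=\frac{m-2}2\sum_i(u_i-v_i)\mu_i^{1-m/2}.
\]
The left side of \eqref{pterm} is thus
$\sum_iu_i\mu_i^{1-m/2}+\av f=\sum_iv_i\mu_i^{1-m/2}$, as claimed.

\head{Result.}
From \eqref{rhoD}, \eqref{pterm} and \eqref{rules},
\[
-\av{\tr\rho_1^D}=\av{\tr H}-\tr\bigl[A^{1-m/2}(\tfrac13+T_{12}^2)\bigr].
\]
Insert this and \eqref{lambda1} in \eqref{split} and \eqref{form}. We obtain
\eqref{gamma}, and Theorem \ref{main} is proved. \qed

\medskip
The index $1$ in $H$, $N_1$ and $a^{1m}T_1$ may be averaged over all tangential
directions. This replaces $\zeta_1J$, $J^2$, $\zeta_1^2$ and $a^{1m}T_1$ by
$\ii\zeta_bT_b$, $C$, $|\zeta|^2$ and $a^{bm}T_b$, each divided by $m-1$. For
$m\ge3$ the integrand in \eqref{gamma} then becomes radial, and only a
one-dimensional integral remains.

\section{Particular cases}

\subsection{Plane domains}

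For the scalar Laplacian on a smooth plane domain, the constant term of the heat
trace is $\chi(M)/6$ \cite{kac,ms}. This turns out to persist for systems.

\begin{theorem}\label{plane}
Let $M\subset\RR^2$ be a compact domain with smooth boundary. Let
$F=-c^{\mu\nu}\partial_\mu\partial_\nu$, where $c^{\mu\nu}=(c^{\nu\mu})^*$ are
constant $d\times d$ matrices and $c^{\mu\nu}\xi_\mu\xi_\nu>0$ for $\xi\ne0$. Impose
either the Dirichlet condition, or the free condition
$\mathbf n_\mu c^{\mu\nu}\partial_\nu u=0$, with $\mathbf n$ the unit normal,
assuming the latter to be strongly elliptic. Then the constant term in the
expansion of $\Tr_{L^2}\exp(-tF)$ is $d\chi(M)/6$.
\end{theorem}

\begin{proof}
In an oriented orthonormal frame write $c^{21}=a^{12}+\ii\theta$, where $a$ is the
symmetric part of $c$. The Hermitian matrix $\theta$ does not depend on the frame.
The free condition is \eqref{bc} with $P=1$ and $\Theta=-\ii\theta\nabla_1$. The
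interior part of $A_1$ vanishes, and the constant term is $-A_1/(4\pi)$.

{\em Step 1: the natural case.} Suppose that $c$ is invariant for some unitary
representation of $\mathrm{SO}(2)$ on $V$. By \eqref{two} we need only the points
$z=0$, $\zeta=\pm1$. Put $J'=\zeta J$. At these points $1$ is the only eigenvalue
of $N$, and $\partial_\zeta N=\zeta N$ by homogeneity. So \eqref{N2} gives, by
continuity,
\[
[J',N]=N^2-1 .
\]
The Cayley transform $N_c=(N-1)(N+1)^{-1}$ then satisfies $[J',N_c]=2N_c$. Hence
$N$ is triangular, with unit diagonal, in an ordered eigenbasis of $J'$. It follows
that $\tr H=\frac12\tr(J'-J^2)$, and $\av{\tr H}=-\tr J^2=\tr T_{12}^2$. For
Dirichlet conditions, \eqref{gamma} now gives $\gamma=-d/3$.

The same commutator gives $[J'^2,N]=2(J'-N)(N^2-1)$, whence
\[
[H,N]=\tfrac12(1-N^{-2})-J'(N-N^{-1})+N^2-1,\qquad N_1=-NJ' .
\]
For the free condition, $\psi=-K\theta J$ by \eqref{gauss}, and
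\[
AN_1-a^{12}T_1-\theta J=-(AN-\ii\zeta a^{12}+\zeta\theta)J'=-\Omega_0J' .
\]
The additional terms in $A_1$ thus come to $-K\sum_{\zeta=\pm1}\zeta\tr J=0$. For
both conditions, $A_1=-\frac d3\int_\Sigma K=-\frac{2\pi d}3\chi(M)$, as required.

{\em Step 2: reduction to the disk.} Let $c$ be arbitrary. Use arc length on
$\Sigma$ and the Cartesian trivialization. The first derivatives of the leading
coefficients, and the symbols $X_1$, $Y_1$ and $\Theta_1$, are then multiples of
$K$. By \eqref{rho1} and \eqref{Q1}, $\av{\tr\rho_1}$ is $K$ times a function of $c$
and $\mathbf n$. The Gauss map of $\Sigma$ has total degree $\chi(M)$. So the
constant term is $\chi(M)\,\mathcal C(c)$, where $\mathcal C(c)$ is its value for
the unit disk.

{\em Step 3: removing isotropy.} Let $e^{\mu\nu}=c^{\mu\nu}-\delta^{\mu\nu}$ and
$c_\varepsilon=\delta+\varepsilon e$. The hypotheses express the positivity of
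energies that are linear in $c$, so they hold for $0\le\varepsilon\le1$. By Lemma
\ref{halfline} and Theorem \ref{general}, $\rho_1$ is real analytic in
$\varepsilon$, uniformly on the compact set $\zeta^2+z=1$, $z\geq0$. Hence
$\mathcal C(c_\varepsilon)$ is real analytic on $[0,1]$.

At $\varepsilon=0$, the linearization of \eqref{quadratic}, the linear equation
solved by \eqref{rec}, and all the matrices inverted in \eqref{rho1} and
\eqref{Q1} are scalar. Therefore
\[
\mathcal C(c_\varepsilon)=\frac d6+\sum_{k\ge1}\varepsilon^k\tr\mathcal P_k(e)
\]
for small $\varepsilon$. Here $\mathcal P_k$ is a noncommutative polynomial in the
$e^{\mu\nu}$ whose coefficients do not depend on $d$. By Step 1,
$\tr\mathcal P_k$ vanishes on invariant tensors.

Let $e_\vartheta$ be obtained by rotating the indices $\mu,\nu$ of $e$ through the
angle $\vartheta$. The symmetry of the disk gives
$\tr\mathcal P_k(e_\vartheta)=\tr\mathcal P_k(e)$. Let $\hat e$ be the compression of
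multiplication by $e_\vartheta$ in $L^2(S^1;V)$ to the sum of the spaces
$e^{\ii j\vartheta}V$, $1\le j\le\ell$. Then $(\hat e^{\mu\nu})^*=\hat e^{\nu\mu}$, and
$\hat e$ is invariant when $\mathrm{SO}(2)$ acts by translations of $S^1$. So
$\tr\mathcal P_k(\hat e)=0$.

The matrices $\hat e^{\mu\nu}$ are block Toeplitz with bounded band width. A product
of them differs from the compression of the product only in a bounded number of
bounded entries. Thus
\[
0=\lim_{\ell\to\infty}\frac1\ell\tr\mathcal P_k(\hat e)
=\frac1{2\pi}\int_0^{2\pi}\tr\mathcal P_k(e_\vartheta)\,d\vartheta=\tr\mathcal P_k(e).
\]
By analyticity, $\mathcal C(c)=d/6$.
\end{proof}

For a homogeneous plane elastic body with positive definite strain energy, the
free condition is strongly elliptic: a decaying half-line field of zero energy has
zero strain, and so vanishes. The constant term is therefore $\chi(M)/3$ for both
the clamped and the free body, however anisotropic the material. The spectrum of a
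connected body determines its number of holes even if the elastic constants are
unknown.

\subsection{The clamped elastic body}\label{elastic}

\begin{corollary}\label{lame}
For the Lam\'e symbol of Section \ref{vector} with Dirichlet conditions,
\begin{equation}\label{lamegamma}
\gamma=-\frac{(m-1)\mu_1^{1-m/2}+\mu_2^{1-m/2}}3
+\frac{\mu_1^{1-m/2}-\mu_2^{1-m/2}}{m-1}+\frac{\av{f_L}}{2(m-1)} .
\end{equation}
If $m=3$ and $k=\sqrt{\mu_1/\mu_2}<1$, then
\begin{align*}
\sqrt{\mu_1}\,\gamma={}&-\frac{1+5k}6-\frac{k(1-k)}{2(1+k^2)}
-\frac{1+k^2-k^4}{2(1+k^2)^{3/2}}\Bigl(\arsinh\frac1k-\arsinh k\Bigr)\\
&+\frac{\sqrt{1-k^2}}2\Bigl(\arcosh\frac1k-\arccos k\Bigr),
\end{align*}
and this number is negative. Hence the spectrum of a clamped body in $\RR^3$ made
of a given isotropic material determines $\int_\Sigma K$.
\end{corollary}

\begin{proof}
For $m\ge3$ we have $\tr(A^{1-m/2}T_{12}^2)=-2\mu_1^{1-m/2}$, and for $m=2$ both sides
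equal $-2$. So \eqref{lamegamma} follows from the averaged form of \eqref{gamma},
together with \eqref{lametrace} and \eqref{powers}.

For $m=3$ we may scale to $\mu_1=1$. At $z=1$ we have $\kappa_1^2=x+1$ and
$\kappa_2^2=x+k^2$, where $x=|\zeta|^2$. Put $x_0=k^2/(1+k^2)$. Rationalizing the
denominator in \eqref{fL} and taking partial fractions gives
\[
f_L=\frac1{1+k^2}\Bigl(\frac{k^2}{\kappa_1}-\frac1{\kappa_2}\Bigr)
+\frac{1+k^2-k^4}{(1+k^2)^2(x+x_0)}\Bigl(\frac1{\kappa_1}-\frac{k^2}{\kappa_2}\Bigr)
+\frac{1-k^2}{\kappa_1\kappa_2}\Bigl(\frac1{\kappa_1}-\frac1{\kappa_2}\Bigr).
\]
Each summand is integrated by taking $\kappa_1$ or $\kappa_2$ as the variable. The
three terms contribute
\[
\frac{2k(1-k)}{1+k^2},\qquad
\frac{2(1+k^2-k^4)}{(1+k^2)^{3/2}}\Bigl(\arsinh\frac1k-\arsinh k\Bigr),\qquad
2\sqrt{1-k^2}\Bigl(\arccos k-\arcosh\frac1k\Bigr)
\]
to the integral in \eqref{three}, which equals $-\av{f_L}$. This proves the formula.

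Finally, \eqref{fL} shows that $f_L\ge f_\infty x^{-1/2}$, with
$f_\infty=-(\mu_2-\mu_1)/(\mu_2+\mu_1)$. So $\av{f_L}\le0$, and
$\sqrt{\mu_1}\,\gamma\le-(1+5k)/6$.
\end{proof}

\section{Concluding remarks}

We have computed $A_0$, $A_{1/2}$ and $A_1$ for natural NLT operators on compact
manifolds with boundary, in every dimension and on every tensor-spinor bundle.
The interior term needs only the leading symbol at one covector and the rotation
generators. The boundary terms need in addition the matrix $N$, which is obtained
from the eigenprojections by complex rotations. For general operators the
boundary coefficients are given by Theorem \ref{general}, under no assumption
beyond smoothness, self-adjointness and strong ellipticity of \eqref{F},
\eqref{bc}. In the plane, for homogeneous systems with constant coefficients, the
curvature term is topological and does not depend on the symbol.

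The coefficients $B_j$ with $j\ge2$ are obtained here only through the recursion
\eqref{rec}. We have not reduced them to formulas in curvature invariants as
compact as \eqref{gamma}.

\begin{thebibliography}{99}

\bibitem{avr04} I. G. Avramidi, {\it Gauged gravity via spectral asymptotics of
non-Laplace type operators}, JHEP 07 (2004) 030; arXiv:hep-th/0406026.

\bibitem{avr06} I. G. Avramidi, {\it Non-Laplace type operators on manifolds with
boundary}, arXiv:math-ph/0509023.

\bibitem{avr23} I. G. Avramidi, {\it Spectral asymptotics of elliptic operators on
manifolds}, arXiv:2301.08728.

\bibitem{ab1} I. G. Avramidi and T. Branson, {\it Heat kernel asymptotics of
operators with non-Laplace principal part}, Rev. Math. Phys. {\bf 13} (2001)
847--890; arXiv:math-ph/9905001.

\bibitem{ab2} I. G. Avramidi and T. Branson, {\it A discrete leading symbol and
spectral asymptotics for natural differential operators}, J. Funct. Anal.
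{\bf 190} (2002) 292--337; arXiv:hep-th/0109181.

\bibitem{ae} I. G. Avramidi and G. Esposito, {\it Gauge theories on manifolds with
boundary}, Comm. Math. Phys. {\bf 200} (1999) 495--543.

\bibitem{bkw} A. O. Barvinsky, A. E. Kalugin and W. Wachowski, {\it
Schwinger--DeWitt expansion for the heat kernel of nonminimal operators in causal
theories}, arXiv:2508.06439.

\bibitem{bek} M. Bordag, E. Elizalde and K. Kirsten, {\it Heat kernel coefficients
of the Laplace operator on the $D$-dimensional ball}, J. Math. Phys. {\bf 37}
(1996) 895--916.

\bibitem{bg} T. Branson and P. B. Gilkey, {\it The asymptotics of the Laplacian on
a manifold with boundary}, Comm. Partial Differential Equations {\bf 15} (1990)
245--272.

\bibitem{bgop} T. Branson, P. B. Gilkey, B. \O rsted and A. Pierzchalski, {\it Heat
equation asymptotics of a generalized Ahlfors Laplacian on a manifold with
boundary}, Oper. Theory Adv. Appl. {\bf 57} (1992) 1--13.

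\bibitem{bfk} D. Burghelea, L. Friedlander and T. Kappeler, {\it Mayer--Vietoris
type formula for determinants of elliptic differential operators}, J. Funct. Anal.
{\bf 107} (1992) 34--65.

\bibitem{cflv} M. Capoferri, L. Friedlander, M. Levitin and D. Vassiliev, {\it
Two-term spectral asymptotics in linear elasticity}, J. Geom. Anal. {\bf 33} (2023)
242; arXiv:2207.13636.

\bibitem{gbf} P. B. Gilkey, T. Branson and S. A. Fulling, {\it Heat equation
asymptotics of ``nonminimal'' operators on differential forms}, J. Math. Phys.
{\bf 32} (1991) 2089--2091.

\bibitem{greiner} P. Greiner, {\it An asymptotic expansion for the heat equation},
Arch. Rational Mech. Anal. {\bf 41} (1971) 163--218.

\bibitem{grubb} G. Grubb, {\it Functional Calculus of Pseudodifferential Boundary
Problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem{im} B. Iochum and T. Masson, {\it Heat coefficient $a_4$ for nonminimal
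Laplace type operators}, arXiv:1901.01391.

\bibitem{kac} M. Kac, {\it Can one hear the shape of a drum?}, Amer. Math. Monthly
{\bf 73} (1966), no.~4, part II, 1--23.

\bibitem{lu} J. M. Lee and G. Uhlmann, {\it Determining anisotropic real-analytic
conductivities by boundary measurements}, Comm. Pure Appl. Math. {\bf 42} (1989)
1097--1112.

\bibitem{liu} G. Liu, {\it Eigenvalue inequalities and three-term asymptotic
formulas of the heat traces for the Lam\'e operator and Stokes operator},
arXiv:2406.17060.

\bibitem{mo} D. M. McAvity and H. Osborn, {\it Asymptotic expansion of the heat
kernel for generalized boundary conditions}, Class. Quantum Grav. {\bf 8} (1991)
1445--1454.

\bibitem{ms} H. P. McKean and I. M. Singer, {\it Curvature and the eigenvalues of
the Laplacian}, J. Differential Geom. {\bf 1} (1967) 43--69.

\bibitem{dlmf} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical
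Functions}, Cambridge University Press, 2010.

\bibitem{ps} I. Polterovich and D. A. Sher, {\it Heat invariants of the Steklov
problem}, arXiv:1304.7233.

\bibitem{sauro} D. Sauro, {\it Heat kernel of non-minimal second-order operators},
arXiv:2508.09017.

\bibitem{seeley} R. Seeley, {\it The resolvent of an elliptic boundary problem},
Amer. J. Math. {\bf 91} (1969) 889--920.

\bibitem{sw} K. Stewartson and R. T. Waechter, {\it On hearing the shape of a drum:
further results}, Proc. Cambridge Philos. Soc. {\bf 69} (1971) 353--363.

\end{thebibliography}

\end{document}
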